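# Stability and critical scaling of Bogoliubov quasiparticles in the quasiperiodic kicked rotor: rigorous results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the Bogoliubov excitations of a Bose-Einstein condensate in the quasiperiodic kicked rotor. At any interaction strength, the growth rate of the total depletion is controlled by the largest momentum occupation of the condensate. A condensate that spreads indefinitely thus has no exponential instability. In a joint limit of weak interactions and long times, the condensate and every quasiparticle have the momentum distribution of non-interacting atoms. If such atoms obey one-parameter scaling, all three share exactly the same critical point, exponent $\nu$ and scaling function.

---

A dilute Bose gas is one of the few many-body systems whose motion can be both computed and observed in detail. Its condensed part obeys the Gross-Pitaevskii equation (GPE) [1], with a nonlinearity that can be tuned in the laboratory. It is therefore a natural system in which to ask which interference effects survive interactions.

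Anderson localization is such an effect, and kicked atoms display it in momentum space [2]. When the kick amplitude is modulated with two incommensurate frequencies, the resulting quasiperiodic kicked rotor (QPKR) has a metal-insulator transition [3], with a measured exponent $\nu\approx1.6$ [4]. Simulations and a self-consistent theory indicate that a mean-field nonlinearity eventually turns localization into subdiffusion [5–7], while leaving the critical and diffusive regimes intact [6]. Transitions have also been studied in kicked Tonks gases, in few-boson systems and in experiments with interacting gases [8].

Kicks can also destabilize the condensate [9], a process described by the Bogoliubov-de Gennes equations. Vermersch, Delande and Garreau [10] integrated these equations for the QPKR, mainly for the lowest mode and up to $10^4$ kicks. For interaction strengths $g\lesssim0.1$ they found that the excitations undergo the transition, with an exponent compatible with the non-interacting one. They also found the diffusive regime to be the more stable. To our knowledge, neither finding has been derived.

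In the present work we obtain an analytic counterpart of both. We bound the depletion, summed over all modes, for every $g$ and at all times. We then prove that the critical properties of every quasiparticle equal those of a free atom, in a time window that diverges as $g\to0$. The transition of the non-interacting rotor is not itself a theorem, so we state explicitly which of its properties we assume.

We consider atoms on a ring of length $2\pi$, with the Hamiltonian

$$H=\frac{p^2}{2}+Kf(t)\cos x\sum_{n\ge1}\delta(t-n), \tag{1}$$

where $f(t)=1+\epsilon\cos(\omega_2t+\varphi_2)\cos(\omega_3t+\varphi_3)$. The momentum is $p=\hbar l$ with $l\in\mathbb Z$, and $\hbar$ is the reduced Planck constant of the rotor. States at integer times are taken just after the kick, and $U(t,s)$ is the non-interacting ("free") propagator. We write $\psi_l$ for momentum amplitudes, $\|\psi\|^2=\sum_l|\psi_l|^2$ and $\|\psi\|_\infty=\max_l|\psi_l|$.

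The normalized condensate obeys

$$i\hbar\,\partial_t\phi=(H+g|\phi|^2)\phi . \tag{2}$$

We describe a Bogoliubov mode $(u,v)$ by the pair $W=(u,y)$, with $y=v^*$. The number-conserving equations of Castin and Dum [11] read

$$i\hbar\,\partial_tu=(H+g|\phi|^2)u+gQ\,(|\phi|^2u+\phi^2y^*), \tag{3}$$

together with the same equation with $u$ and $y$ exchanged. Here $Q=1-|\phi\rangle\langle\phi|$, and both components remain orthogonal to $\phi$. Initially $\phi=|0\rangle$ and, for $k\neq0$,

$$u_k=\cosh r_k\,|k\rangle,\qquad y_k=-\sinh r_k\,|{-k}\rangle,\qquad e^{4r_k}=1+\frac{2g_0}{\pi\hbar^2k^2}. \tag{4}$$

The coupling $g_0$ is the one at which the gas is prepared. Reference [10] has $g_0=g$, while $g_0\ne g$ describes a quench.

The population of a mode is $N_k=\|y_k\|^2$, and the depletion is $\delta N=\sum_kN_k$. We consider three normalized momentum distributions:

- $n_{\rm c}=|\phi_l|^2$, that of the condensate.
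- $n_{\rm q}=(|u_l|^2+|y_l|^2)/\|W\|^2$, that of the non-condensed atoms added when one quasiparticle is excited in the mode.
- $n_{\rm b}=|y_l|^2/N_k$, that of the hole component alone, computed in Ref. [10] up to $l\to-l$.

We set $\gamma=g/(2\pi\hbar)$ and omit the global phase $e^{-2i\gamma t}$ from $\phi$, $u$ and $y$. The couplings lie in an arbitrary fixed interval $[0,g_{\max}]$. The letters $C$ and $c$ denote positive constants that may depend on $\hbar$ and $g_{\max}$, but never on time or on $g$ itself.

Let us first consider the stability of the condensate. Let $\rho_n=\|\phi(n)\|_\infty^2$ be its largest momentum occupation, and define

$$\kappa_n=\gamma\,\chi(\rho_n),\qquad \chi(\rho)=\rho\ln^2(e^2/\rho),\qquad D(t)=\sum_{n=0}^{t-1}\kappa_n . \tag{5}$$

The function $\chi$ is increasing and concave on $[0,1]$, and $D(t)\le4\gamma t$. Our first result requires no assumption on the free rotor. *For every sequence of kick amplitudes, every mode and every time,*

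$$\|\phi(t)-U(t,0)\phi(0)\|\le CD(t), \tag{6a}$$

$$\|W(t)-U(t,0)W(0)\|\le\big(e^{CD(t)}-1\big)\|W(0)\|, \tag{6b}$$

$$\sqrt{\delta N(t)}\le e^{CD(t)}\big(\sqrt{\delta N(0)}+C\gamma t\big), \tag{6c}$$

*with $C$ independent of the kicks and of the mode.*

Erdoğan and Zharnitsky [12] proved that an unkicked wave spread over many momenta evolves almost linearly, under an additional bound on $\sum_l|\phi_l|$. Here we need to control the linearized flow, its sum over modes and, later, the wings of the distributions. We use the removal of the mean-field shift and the space-time Fourier norms that go back to Bourgain [13], in an elementary form. The solutions are smooth between kicks, so the sums below may be taken with a momentum cutoff, on which no bound depends.

Between kicks we set $\phi_l=e^{-i\hbar l^2t/2}a_l$, and transform $u$ and $y$ likewise. The GPE becomes $i\dot a=\gamma F(a,a,a)$, with

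$$F=\sum_{\Omega\in\mathbb Z}e^{i\hbar\Omega t}F_\Omega,\qquad F_\Omega(a,b,c)_l=\sum_{jj'=\Omega}a_{l+j}\,b^*_{l+j+j'}\,c_{l+j'}\quad(\Omega\ne0), \tag{7}$$

and $F_0(a,b,c)_l=-a_lb_l^*c_l$. Indeed, the complete cubic term is $F(a,b,c)+a\langle b|c\rangle+c\langle b|a\rangle$, and its last two terms produce the omitted phase. The modes are obtained by applying $Q$ to the solutions of

$$i\dot u=\gamma\,[2F(a,a,u)+F(a,y,a)],\qquad i\dot y=\gamma\,[2F(a,a,y)+F(a,u,a)]. \tag{8}$$

To see this, note that Eqs. (8) differ from the linearized GPE by terms proportional to $\langle a|u\rangle+\langle y|a\rangle$ or to its conjugate. This quantity is conserved and vanishes initially. The components of $u$ and $y$ along $\phi$ then cancel in $|\phi|^2u+\phi^2y^*$, and projecting gives Eq. (3).

Write $\langle x\rangle=1+|x|$, and let $d_\Omega$ be the number of terms in $(F_\Omega)_l$. The standard divisor bounds [14] give $d_\Omega\le C\langle\Omega\rangle^{1/24}$ and $\sum_{|\Omega|\le\Lambda}d_\Omega\le C\Lambda\ln(e\Lambda)$ for $\Lambda\ge1$. For $0<\rho\le1$ define $\|a\|_\rho=\max(\|a\|,\rho^{-1/2}\|a\|_\infty)$. The triangle and Cauchy-Schwarz inequalities give, respectively,

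$$\|F_\Omega\|\le d_\Omega\,\rho\,\|a\|_\rho\|b\|_\rho\|c\|,\qquad \sum_\Omega\|F_\Omega\|^2/d_\Omega\le\|a\|^2\|b\|^2\|c\|^2 .$$

Hence, for any weights $\xi_\Omega\ge0$ and any set $\mathcal S$ of integers,

$$\sum_\Omega \xi_\Omega\|F_\Omega\|\le\Big[\rho\sum_{\Omega\in\mathcal S}\xi_\Omega d_\Omega+\Big(\sum_{\Omega\notin\mathcal S}\xi_\Omega^2d_\Omega\Big)^{1/2}\Big]\|a\|_\rho\|b\|_\rho\|c\| . \tag{9}$$

Here and in the next two estimates, any one of the three arguments may be the one measured in the norm $\|\cdot\|$.

We divide each period into equal steps of length $h$, with $\omega=\hbar h\le1$. In a step we use the time $s=t/h\in[0,1]$ and set $I(a,b,c)(s)=-i\gamma h\int_0^sF\,ds'$. For constant arguments, Eq. (9) with $\xi_\Omega=C\gamma/\langle\Omega\rangle$ and $\mathcal S=\{|\Omega|\le\rho^{-2}\}$ gives

$$\|I(a,b,c)(1)\|\le C\gamma\,\chi(\rho)\,\|a\|_\rho\|b\|_\rho\|c\| . \tag{10}$$

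For time-dependent arguments, let $\|a\|_{\mathcal A}$ be the infimum of $\sum_i\langle\tau_i\rangle^{1/12}\|a^{(i)}\|$ over all expansions $a(s)=\sum_ia^{(i)}e^{i\tau_is}$ on $[0,1]$ with real $\tau_i$. Define $\|a\|_{\mathcal A,\rho}$ likewise from $\|\cdot\|_\rho$. These norms are complete and dominate the supremum over $s$. We claim that

$$\|I(a,b,c)\|_{\mathcal A}\le\theta\,\rho^{3/4}\,\|a\|_{\mathcal A,\rho}\|b\|_{\mathcal A,\rho}\|c\|_{\mathcal A},\qquad\theta=C\gamma h^{1/24}. \tag{11}$$

It suffices to treat arguments with single frequencies $\tau_1,\tau_2,\tau_3$. Put $\tau=\tau_1-\tau_2+\tau_3$ and $z=\Omega+\tau/\omega$.

The function $\int_0^se^{ixs'}ds'$ has $\mathcal A$ norm at most $C\langle x\rangle^{-11/12}$. This is explicit for $|x|\ge1$, and follows from a smooth periodic extension for $|x|<1$. We may thus use Eq. (9) with $\xi_\Omega=C\gamma h(\omega\langle z\rangle)^{-11/12}$, $d_\Omega\le C(\langle z\rangle\langle\tau\rangle/\omega)^{1/24}$ and $\mathcal S=\{|z|\le\rho^{-2}\}$. The bracket is then at most

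$$C\gamma h^{1/24}\langle\tau\rangle^{1/24}\Big[\rho\sum_{|z|\le\rho^{-2}}\langle z\rangle^{-7/8}+\Big(\sum_{|z|>\rho^{-2}}\langle z\rangle^{-43/24}\Big)^{1/2}\Big].$$

The two terms are $O(\rho^{3/4})$ and $O(\rho^{19/24})$. Since $\langle\tau\rangle\le\langle\tau_1\rangle\langle\tau_2\rangle\langle\tau_3\rangle$, Eq. (11) follows.

We now fix $h$ so that $\theta$ is a small number for all $g\le g_{\max}$, and take $\rho=\|a(0)\|_\infty^2$. Because $\|\cdot\|_\rho\le\rho^{-1/2}\|\cdot\|$, the map $a\mapsto a(0)+I(a,a,a)$ is a contraction of the ball $\|a\|_{\mathcal A,\rho}\le2$. Its fixed point and the solution of the linear equations (8) satisfy

$$\|a-a(0)\|_{\mathcal A}\le8\theta\rho^{3/4},\qquad \|a-a(0)\|_{\mathcal A,\rho}\le8\theta\rho^{1/4},\qquad \|W-W(0)\|_{\mathcal A}\le C\theta\rho^{3/4}\|W(0)\| .$$

In the integral equations at $s=1$, we write each argument as its initial value plus one of these differences. The terms containing only initial values are bounded by Eq. (10). By Eq. (11), every other term is at most $C\theta^2\rho\le C\gamma\chi(\rho)$, multiplied by $\|W(0)\|$ in the case of a mode.

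During a step $\rho$ grows by at most a factor of 4, so the fixed number of steps in a period can be composed. The overlaps $\langle a|u\rangle$ and $\langle a|y\rangle$ removed by $Q$ vanish at the start of the period, and are therefore at most $C\kappa_n\|W(n)\|$ at its end. We obtain

$$\begin{aligned}\phi(n+1)&=U(n+1,n)\,[\phi(n)+e_n],&\|e_n\|&\le C\kappa_n,\\ W(n+1)&=U(n+1,n)\,[W(n)+E_n],&\|E_n\|&\le C\kappa_n\|W(n)\|.\end{aligned} \tag{12}$$

Since $U$ is unitary, iteration gives Eqs. (6a) and (6b).

It remains to sum over the modes. In one step, Eqs. (8) act on $(u,y^*)$ through a Bogoliubov matrix $M$ with first row $(\alpha,\beta)$. We need the Hilbert-Schmidt (HS) norm of $\beta$. If $dM/ds=GM$, then $Z=MM^\dagger-1$ obeys

$$dZ/ds=GZ+(GZ)^\dagger+G+G^\dagger,\qquad Z(0)=0 .$$

The diagonal blocks of $G$ are anti-Hermitian, so the source $G+G^\dagger$ contains only the pair operator $F(a,\cdot\,,a)$. Each matrix element of $F_\Omega(a,\cdot\,,c)$ has at most two terms. For constant $a,c$ and any $\tau$, therefore,

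$$\sum_\Omega\frac{\|F_\Omega(a,\cdot\,,c)\|_{\rm HS}^2}{\langle\tau+\omega\Omega\rangle^{2/3}}\le2\sum_{l_1,l_3,l}\frac{|a_{l_1}c_{l_3}|^2}{\langle\tau+\omega(l-l_1)(l-l_3)\rangle^{2/3}}\le C\|a\|^2\|c\|^2 . \tag{13}$$

The sum over $l$ is uniformly bounded, as one sees by factorizing the quadratic polynomial in $l$.

We combine Eq. (13) with $\sum_\Omega\langle\tau+\omega\Omega\rangle^{-7/6}\le C$ through the Cauchy-Schwarz inequality. This shows that the time integral of the source is at most $C\gamma$ in the $\mathcal A$ norm built on $\|\cdot\|_{\rm HS}$. Equation (11) and its proof are unchanged when the entries of the argument measured in $\|\cdot\|$ are vectors. It thus applies to $GZ$, and iteration gives $\|Z\|_{\rm HS}\le C\gamma$.

The Bogoliubov relations imply that $\alpha^\dagger\alpha\ge1$ and that the off-diagonal block of $Z$ is $2\alpha\beta^T$. Hence $\|\beta\|_{\rm HS}\le C\gamma$. Multiplying the matrices of successive steps gives the same bound for a period, for which also $\|\alpha\|\le1+C\kappa_n$.

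Over a period, $y_k$ becomes $\alpha y_k+\beta u_k^*$, up to a projection and a unitary operator. For any coefficients $c_k$, the pair $(\sum c_ku_k,\sum c_k^*y_k)$ solves Eq. (3). By Eq. (6b), the operator whose columns are the $u_k$ thus has norm at most $Ce^{CD}$. Consequently,

$$\sqrt{\delta N(n+1)}\le(1+C\kappa_n)\sqrt{\delta N(n)}+C\gamma e^{CD(n)},$$

which proves Eq. (6c).

Let $\bar\rho$ be the upper limit of the time average of $\rho_n$. By concavity of $\chi$, the instability rate satisfies

$$\lambda=\limsup_{t\to\infty}\frac{\ln\delta N(t)}{t}\le C\gamma\,\chi(\bar\rho). \tag{14}$$

*A lasting exponential instability thus requires that the most occupied momentum state keep, on average, a finite fraction of the condensate.* If $\rho_n\to0$ there is none, however strong the interactions. This accounts for the greater stability of the diffusive regime found in Ref. [10], although subexponential growth can still exhaust a finite condensate.

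At small $g$, the spreading of the interacting condensate can be deduced from that of a free atom. Suppose that, for some $0<\mu\le1$, the free rotor satisfies

$$|\langle l|U(t,s)|l'\rangle|^2\le C\,(t-s)^{-\mu}\qquad\text{for all } l,l' \text{ and } t>s. \tag{H1}$$

This expresses delocalization. The known widths suggest $\mu$ close to $1/3$ at the critical point and to $1/2$ in the metal, but any $\mu>0$ will do. We show that, *in any window of $T$ kicks, however late,*

$$\sum_{n=s}^{s+T-1}\kappa_n\le C\gamma\,T^{1-\mu/2}\ln^2(eT), \tag{15}$$

*as long as the right-hand side is at most 1.*

We use the duality argument familiar from Strichartz estimates [15]. For any momenta $l_n$, the vectors $U(n,s)^\dagger|l_n\rangle$ have the Gram matrix $\langle l_n|U(n,n')|l_{n'}\rangle$. Its norm is at most its largest absolute row sum, which by (H1) is at most $CT^{1-\mu/2}$. Choosing $l_n$ at the maximum of $|U(n,s)\psi|$ gives

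$$\sum_{n=s}^{s+T-1}\|U(n,s)\psi\|_\infty^2\le CT^{1-\mu/2}\|\psi\|^2$$

for every $\psi$. We apply this to each term of $\phi(n)=U(n,s)\phi(s)+\sum_{s\le n'<n}U(n,n')e_{n'}$, and find

$$\Big(\sum_{n=s}^{s+T-1}\rho_n\Big)^{1/2}\le CT^{1/2-\mu/4}\Big(1+\sum_{n=s}^{s+T-2}\kappa_n\Big).$$

Induction on $T$ and concavity of $\chi$ give Eq. (15). Adding successive windows, we obtain $\lambda\le Cg^{2/(2-\mu)}$ up to logarithms of $g$. Under (H1), the instability rate of the delocalized condensate is therefore of higher order than $g$, with no restriction on time.

We now turn to the momentum distributions. A superscript 0 denotes the free evolution of the same initial state. For $D\le1$, Eqs. (6a) and (6b) give

$$\sum_l|n_i(l)-n_i^0(l)|\le CD(t),\qquad i={\rm c,q}. \tag{16}$$

This holds for each realization of the phases, in all three regimes.

The critical exponent is extracted from second moments, so we must also control the wings. Let the free rotor start from a momentum $p_0$, not necessarily a multiple of $\hbar$, and let $\hbar\Delta l$ be the momentum transferred. We average uniformly over $p_0,\varphi_2,\varphi_3\in[0,2\pi)$ and assume that

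$$\overline{|\Delta l|^{q}}\le C_q\,R(t)^q\qquad\text{for every } q\ge1, \tag{H2}$$

where $R$ is nondecreasing and $1\le R(t)\le Ct$. This says that the averaged distribution has a single momentum scale, as do the exponential, critical and Gaussian profiles observed in experiments [4,16].

From here on $K$ and $\epsilon$ lie in a bounded region, in which the $C_q$ are uniform, and $k$ is fixed. Constants may depend on these data and on the exponents involved. *Under (H2), for every integer $j\ge1$, every $\eta>0$, every realization of the phases and every $t$ with $D(t)\le1$,*

$$\big|\langle l^j\rangle_i-\langle l^j\rangle_i^0\big|\le C\,D(t)^{1-\eta}\,t^{\eta}\,R(t)^j,\qquad i={\rm c,q}. \tag{17}$$

We first turn (H2) into a bound without averaging. Let $S$ be the norm of the part of the free state with $|\Delta l|>X$, after at most $t$ kicks. The parameter $p_0$ enters only through a factor $e^{-ip_0\Delta l}$ in each period, and each kick raises $\|\Delta l\,\psi\|$ by at most a constant. As a function on the torus $(p_0,\varphi_2,\varphi_3)$, $S$ thus has a Lipschitz constant at most $Ct^2$.

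If this function takes the value $S$ somewhere, it exceeds $S/2$ on a ball of radius $S/(Ct^2)$. The average of its square is then at least $S^5/(Ct^6)$. By Markov's inequality and (H2),

$$S^5\le C\,t^6\,(R/X)^{q'}$$

everywhere on the torus, for any $q'$, with $R=R(t)$. This covers all initial momenta and all initial times, since they only shift $p_0$ and the phases.

Fix $\eta'>0$, and let $L=\lceil t^{\eta'}R\rceil$ and $w_l=(1+|l|/L)^q$. Cut the momentum axis into blocks of $L$ sites. Between blocks at distance $b\ge2$, the propagator has HS norm at most $L^{1/2}S$, evaluated at $X=(b-1)L$. For $q'$ large this is at most $Cb^{-q-2}$. For $b\le1$ its norm is at most 1. The weights in the two blocks differ by a factor of at most $(2+b)^q$, so summing over $b$ gives

$$\|wU(n,s)w^{-1}\|\le C,\qquad 0\le s\le n\le t . \tag{18}$$

Next we insert the weight into Eq. (12). Split $F$ into three parts, according to which incoming momentum has the largest modulus. The outgoing momentum is at most three times as large, so in each part $w_l$ is at most $3^q$ times the weight of that one argument. Equations (9)–(11) use only the moduli of the entries. They therefore hold for each part with the weight placed on that argument, measured in $\|\cdot\|$. When the weight falls on a condensate factor in Eqs. (8), we use them with $\rho=1$. Repeating the derivation of Eq. (12), with $h$ small enough for the given $q$, yields

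$$\|we_n\|\le C\kappa_n\|w\phi(n)\|,\qquad\|wE_n\|\le C\kappa_n\|wW(n)\|+C\gamma\|w\phi(n)\|\,\|W(n)\| .$$

We sum these errors using Eq. (18) and Gronwall's inequality. For $D(t)\le1$ and $n\le t$ this gives, in turn,

$$\|w\phi(n)\|\le C,\qquad\|wW(n)\|\le Ct,\qquad\|wy(n)\|\le C\|wy(0)\|+C\gamma t^2 . \tag{19}$$

Since $\|W\|\ge1$, the moments of order $2q$ of $n_i$ and $n_i^0$ are at most $Ct^2L^{2q}$. Hölder's inequality and Eq. (16) now give

$$\sum_l|l|^j\,|n_i-n_i^0|\le C\,D^{1-j/2q}\,t^{j/q}L^j .$$

Taking $q$ large and $\eta'$ small proves Eq. (17).

Let us now consider the critical behavior. Let $\sigma_i^2$ be the phase-averaged second moment of $n_i$. By parity, the free value for a quasiparticle is that of a single atom launched with momentum $\hbar k$. One-parameter scaling [4] states that, along a path $\epsilon(K)$ crossing the transition, the free second moment obeys

$$\sigma_0^2(K,t)=t^{2/3}\Big[\Phi\big((K-K_c)\,t^{1/3\nu}\big)+o(1)\Big], \tag{20}$$

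and that $\sigma_0$ is the scale in (H2), so that $R\le C\sigma_0$.

Take any limit $t\to\infty$, $g\to0$ in which $D(t)$ decreases at least as a power of $t$, uniformly in the phases. By Eq. (17), $\sigma_i^2/\sigma_0^2\to1$. This gives our main result. *If the free rotor obeys (H2) and one-parameter scaling, then in this limit the condensate and every Bogoliubov quasiparticle obey Eq. (20), with exactly the same $K_c$, $\nu$ and $\Phi$.* They also have the same saturated width below $K_c$ and the same diffusion coefficient above it.

For any $\eta>0$, the condition on $D$ holds in each of the following windows:

- For $t\le g^{-1+\eta}$, uniformly across the transition and with no further assumption, because $D\le4\gamma t$.
- For $t\le g^{-2/(2-\mu)+\eta}$, wherever the free rotor obeys (H1), by Eq. (15). For $\mu=1/3$ and $1/2$ the scales are $g^{-6/5}$ and $g^{-4/3}$.
- For $t\le g^{-1/(1-\mu)+\eta}$, with $\mu<1$, if the interacting condensate itself has $\rho_n\le Cn^{-\mu}$. The corresponding scales are $g^{-3/2}$ and $g^{-2}$.

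The hole component needs separate treatment, because it is small and is fed by pair creation. Suppose first that $D(t)\le t^{-\eta}\sqrt{N_k(0)}$, as happens when the gas is prepared at fixed $g_0>0$ and quenched to a small $g$. By Eq. (6b), $y$ then differs from its free evolution by a relative error $O(t^{-\eta})$. Since $D\ge\kappa_0=4\gamma$, Eq. (19) gives $\|wy\|\le Ct^2\|y\|$. The Hölder argument applies again, so *$n_{\rm b}$ also has the free $K_c$, $\nu$ and $\Phi$.*

For $g_0=g$, the initial amplitude $\|y(0)\|\simeq\gamma/(\hbar k^2)$ is of the same order as the pair creation in one period. Thus $n_{\rm b}$ need not approach a free distribution as $g\to0$. Reference [10] indeed finds it markedly broader than $n_{\rm c}$ at $g=10^{-4}$.

Its critical point can still be located. We assume that $N_k(t)\ge c\gamma^2$, meaning that the population has not fallen far below its initial value. In the simulations of Ref. [10] it grows. Under (H2) and for $D\le1$, Eq. (19) gives $\langle l^{2q}\rangle_{\rm b}\le Ct^4L^{2q}$. Hence, for every $\eta>0$,

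$$\langle l^2\rangle_{\rm b}\le C\,t^{\eta}R(t)^2 . \tag{21}$$

Conversely, suppose that (H1) holds and that $D(2t)\le t^{-\eta}$ for some $\eta>0$. By Eq. (6a), $\rho_n\le Ct^{-\zeta}$ for $t\le n\le2t$, with $\zeta=\min(\mu,2\eta)$. Over $T=\lfloor t^{\zeta/2}\rfloor$ kicks, the errors in Eq. (12) add up to $o(\gamma)$. Thus

$$y(t+T)=U(t+T,t)\,y(t)+o(\|y(t)\|).$$

By (H1), the block of $U(t+T,t)$ between two intervals of $cT^{\mu/2}$ momenta has HS norm at most $1/4$ if $c$ is small. The distribution $n_{\rm b}$ therefore cannot have 90% of its weight in such an interval at both times, since $1/4+\sqrt{0.1}<\sqrt{0.9}$. By Chebyshev's inequality, its variance is at least $c\,t^{\mu\zeta/2}$ at one of them.

If $R$ is bounded for $K<K_c$ and (H1) holds for $K\ge K_c$, *the width of the hole distribution thus grows more slowly than any power below $K_c$, and reaches a positive power of time from $K_c$ on.* Near the transition, Eq. (21) shows that it exceeds the free width by at most a factor $t^\eta$. We have not obtained the matching lower bound, so the equality of $\nu$ remains unproved for $n_{\rm b}$ when $g_0=g$.

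In conclusion, the effect of contact interactions on a kicked condensate and on all its Bogoliubov modes is bounded by a single quantity $D(t)$, built from the largest momentum occupation of the condensate. This excludes an exponential instability of an indefinitely spreading condensate at any coupling. It also shows that the quasiparticles inherit the whole critical scaling of the free rotor, in a window that grows as a power of $1/g$. We have not evaluated the constants, so the bounds give no numerical threshold in $g$. Nor do they determine the transport as $t\to\infty$ at fixed $g$, where subdiffusion is expected below $K_c$ [6,7]. Since $D(t)$ follows from the momentum distributions of the condensate alone, it offers experiments a natural variable against which to measure the onset of nonlinear effects.

---

[1] F. Dalfovo, S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **71**, 463 (1999).

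[2] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[3] G. Casati, I. Guarneri, and D. L. Shepelyansky, Phys. Rev. Lett. **62**, 345 (1989).

[4] J. Chabé *et al.*, Phys. Rev. Lett. **101**, 255702 (2008); G. Lemarié *et al.*, Phys. Rev. A **80**, 043626 (2009); M. Lopez *et al.*, Phys. Rev. Lett. **108**, 095701 (2012).

[5] D. L. Shepelyansky, Phys. Rev. Lett. **70**, 1787 (1993).

[6] N. Cherroret, B. Vermersch, J. C. Garreau, and D. Delande, Phys. Rev. Lett. **112**, 170603 (2014).

[7] S. Lellouch, A. Rançon, S. De Bièvre, D. Delande, and J. C. Garreau, Phys. Rev. A **101**, 043624 (2020).

[8] V. Vuatelet and A. Rançon, arXiv:2209.12510; H. Olsen *et al.*, Phys. Rev. Lett. **135**, 173403 (2025); J. H. See Toh *et al.*, arXiv:2305.14817; C. Cantillano *et al.*, arXiv:2605.22449.

[9] C. Zhang, J. Liu, M. G. Raizen, and Q. Niu, Phys. Rev. Lett. **92**, 054101 (2004).

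[10] B. Vermersch, D. Delande, and J. C. Garreau, arXiv:1410.2587; extended version, arXiv:1911.09027.

[11] Y. Castin and R. Dum, Phys. Rev. A **57**, 3008 (1998).

[12] M. B. Erdoğan and V. Zharnitsky, Commun. Math. Phys. **281**, 655 (2008), arXiv:0705.4073.

[13] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993); see also T. Oh and C. Sulem, arXiv:1007.2073.

[14] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Chap. XVIII.

[15] M. Keel and T. Tao, Am. J. Math. **120**, 955 (1998).

[16] G. Lemarié, H. Lignier, D. Delande, P. Szriftgiser, and J. C. Garreau, Phys. Rev. Lett. **105**, 090601 (2010).
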